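\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}
\def\va{\varepsilon}
\def\ra{\rightarrow}
\def\cd{\cdot}
\def\ot{\otimes}
\def\ov{\overline}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newenvironment{proof}{{\it Proof.}}{\hfill $ \square $ \vskip 4mm}
\begin{document}
\title{A short proof of the structure theorem for\\
quasi-Hopf comodule algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a quasi-Hopf algebra and $v:H\ra B$ a morphism of right
$H$-comodule algebras. We give a short proof, from the axioms, of the
theorem of Panaite and Van Oystaeyen that $B$ is a smash product
$A\# H$. We take for $A$ the left $B$-module $B/Bv(H^+)$ and read off
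its multiplication, the module algebra axioms and the smash product
formula from the action of $B$. The antipode serves only to show that
one canonical map is injective; surjectivity then follows by a
Nakayama type argument.
\end{abstract}

\section*{Introduction}
Let $H$ be a quasi-Hopf algebra and $B$ a right $H$-comodule algebra
admitting a morphism of right $H$-comodule algebras $v:H\ra B$.
Panaite and Van Oystaeyen \cite{pvo} proved that, just as for Hopf
algebras, $B$ is then isomorphic to the smash product $A\# H$ of a left
$H$-module algebra $A$ with $H$. Since $A$ need not be associative, one
cannot expect to find it as a subalgebra of $B$.

The proof in \cite{pvo} quotes the structure theorem for quasi-Hopf
bimodules of Hausser and Nill \cite{hn}, along with their calculus of
coinvariants. Multiplicativity of the map $A\ot H\ra B$ is then reduced
to an identity in $H\ot H\ot H$ containing four reassociators, and a
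further lemma yields the module algebra axioms. Bulacu \cite{b} later
recovered the theorem, and its bicomodule version from \cite{dpvz}, by
the method of monoidal equivalences. This route needs the theorem of
Hausser and Nill in a stronger form, namely with its coherent
compatibility with tensor products over $H$ (see
\cite{hn}, Proposition 3.11, and \cite{s1}, \cite{s2}).

Our proof assumes none of these results. It rests on two observations
about the map
\[
\eta _M:M\ra (M/MH^+)\ot H,\qquad m\mapsto \ov{m_{(0)}}\ot m_{(1)},
\]
where $M$ is a quasi-Hopf bimodule and $H^+$ is the kernel of the
counit. First, if all these maps are injective, then they are all
bijective, because the cokernel $C$ of $\eta _M$ satisfies $C=CH^+$, so
that $\eta _C$ embeds it in $0$. This removes the hardest computation
from the proofs of the bimodule theorem in \cite{hn} and \cite{sar}, the
one combining the antipode with the cocycle condition (\cite{hn},
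Proposition 3.4(vii)). Second, for $M=B$ the quotient $A=B/Bv(H^+)$ is
a left module over the {\it whole} of $B$, and $\eta _B$ is $B$-linear.
The smash product formula is just this linearity written out, and the
module algebra axioms come from the associativity of the action. Thus
we need neither the auxiliary elements $p_R$, $q_R$ and their
identities, nor any monoidal equivalence.

Several ingredients are borrowed. The quotient $M/MH^+$ and the map
$\eta _M$ are those used by Schauenburg \cite{s2} and Saracco
\cite{sar}. The statement of Lemma \ref{main} is the Hausser--Nill
theorem in their formulation, and the first two steps of its proof
follow \cite{hn} and \cite{sar}. The third step imitates the usual way
of applying Nakayama's lemma; a different exactness argument, which
relies on monoidal functors and duality, is given in \cite{s2}. Finally,
our definition of the multiplication reverses the familiar formula
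$(a\# h)\cd a'=a(h\cd a')$ for the action of $A\# H$ on $A$ (see
\cite{mon} for the Hopf case).

\section{Preliminaries}\label{sec1}
\setcounter{equation}{0}
Vector spaces and tensor products are over a field $k$, and summation
signs are omitted. A {\it quasi-bialgebra} \cite{d} is a unital
associative algebra $H$ with algebra maps $\Delta :H\ra H\ot H$,
$\Delta (h)=h_1\ot h_2$, and $\va :H\ra k$, and with an invertible
element $\Phi \in H\ot H\ot H$, such that, for $h\in H$,
\begin{eqnarray}
&&(id\ot \Delta )(\Delta (h))\Phi =\Phi (\Delta \ot id)(\Delta (h)),
\label{q1}\\
&&(1\ot \Phi )(id\ot \Delta \ot id)(\Phi )(\Phi \ot 1)=
(id\ot id\ot \Delta )(\Phi )(\Delta \ot id\ot id)(\Phi ),\label{q2}\\
&&\va (h_1)h_2=h=h_1\va (h_2),\label{q3}\\
&&(\va \ot id\ot id)(\Phi )=(id\ot \va \ot id)(\Phi )=
(id\ot id\ot \va )(\Phi )=1\ot 1.\label{q4}
\end{eqnarray}
We write $\Phi =X^1\ot X^2\ot X^3$, $\Phi ^{-1}=x^1\ot x^2\ot x^3$ and
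$H^+=\ker \va $. A {\it quasi-Hopf algebra} has in addition an algebra
anti-automorphism $S$ and elements $\alpha ,\beta $ with
\begin{eqnarray}
&&S(h_1)\alpha h_2=\va (h)\alpha ,\qquad
h_1\beta S(h_2)=\va (h)\beta ,\label{q5}\\
&&X^1\beta S(X^2)\alpha X^3=1,\qquad
S(x^1)\alpha x^2\beta S(x^3)=1.\label{q6}
\end{eqnarray}

A {\it right $H$-comodule algebra} \cite{hn1} is a unital associative
algebra $B$ with an algebra map $\rho :B\ra B\ot H$ and an invertible
element $\Phi _\rho \in B\ot H\ot H$ such that, for $b\in B$,
\begin{eqnarray}
&&(id\ot \va )(\rho (b))=b,\qquad
\Phi _\rho (\rho \ot id)(\rho (b))=(id\ot \Delta )(\rho (b))\Phi _\rho ,
\label{ca}\\
&&(1\ot \Phi )(id\ot \Delta \ot id)(\Phi _\rho )(\Phi _\rho \ot 1)=
(id\ot id\ot \Delta )(\Phi _\rho )(\rho \ot id\ot id)(\Phi _\rho ),
\nonumber \\
&&(id\ot \va \ot id)(\Phi _\rho )=(id\ot id\ot \va )(\Phi _\rho )=1\ot 1.
\nonumber
\end{eqnarray}
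A morphism $f:B\ra B'$ is an algebra map that intertwines the coactions
and satisfies $(f\ot id\ot id)(\Phi _\rho )=\Phi _{\rho '}$. We regard
$H$ as a comodule algebra by means of $\Delta $ and $\Phi $.

A {\it left $H$-module algebra} is a left $H$-module $A$ with a bilinear
product $*$ and a two-sided unit $1_A$ such that $h\cd 1_A=\va (h)1_A$
and
\begin{eqnarray}
&&h\cd (a*a')=(h_1\cd a)*(h_2\cd a'),\label{ma1}\\
&&(a*a')*a''=(X^1\cd a)*((X^2\cd a')*(X^3\cd a'')),\label{ma2}
\end{eqnarray}
for $h\in H$ and $a,a',a''\in A$. Its {\it smash product} $A\# H$
\cite{bpv} is the right $H$-comodule algebra with underlying space
$A\ot H$, unit $1_A\# 1$, reassociator $(1_A\# X^1)\ot X^2\ot X^3$, and
\begin{eqnarray}
&&(a\# h)(a'\# h')=(x^1\cd a)*(x^2h_1\cd a')\,\#\, x^3h_2h',\label{sm1}\\
&&\rho (a\# h)=(x^1\cd a\,\#\, x^2h_1)\ot x^3h_2.\label{sm2}
\end{eqnarray}

A {\it quasi-Hopf bimodule} \cite{hn} is an $H$-bimodule $M$ with a
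linear map $\rho :M\ra M\ot H$, $\rho (m)=m_{(0)}\ot m_{(1)}$, such that,
for $m\in M$ and $g,h\in H$,
\begin{eqnarray}
&&\rho (g\cd m\cd h)=\Delta (g)\cd \rho (m)\cd \Delta (h),\qquad
m_{(0)}\va (m_{(1)})=m,\label{qb1}\\
&&\Phi \cd (\rho \ot id)(\rho (m))=(id\ot \Delta )(\rho (m))\cd \Phi .
\label{qb2}
\end{eqnarray}
Morphisms are the bimodule maps that are colinear, that is, intertwine
the coactions. If $f:M\ra N$ is a morphism, then $f(M)$ is a subbimodule
and $\rho (f(M))\subseteq f(M)\ot H$, so the cokernel $N/f(M)$ is again a
quasi-Hopf bimodule.

The basic example (\cite{hn}, Lemma 3.2) is $V\ot H$, for a left
$H$-module $V$, with
\begin{equation}\label{vh}
g\cd (w\ot h)\cd g'=g_1\cd w\ot g_2hg',\qquad
\rho (w\ot h)=(x^1\cd w\ot x^2h_1)\ot x^3h_2.
\end{equation}
Here (\ref{qb1}) is immediate from (\ref{q1}), (\ref{q3}) and
(\ref{q4}). By (\ref{qb1}) and (\ref{q1}), if (\ref{qb2}) holds for $m$
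then it holds for $m\cd h$. For $m=w\ot 1$ its two sides are obtained by
letting
\[
(\Delta \ot id\ot id)(\Phi )(\Phi ^{-1}\ot 1)
(id\ot \Delta \ot id)(\Phi ^{-1})
\quad \mbox{and}\quad
(id\ot id\ot \Delta )(\Phi ^{-1})(1\ot \Phi )
\]
act on $w\ot 1\ot 1\ot 1$, and these two elements are equal by
(\ref{q2}).

\section{The structure theorem}\label{sec2}
\setcounter{equation}{0}
Throughout this section $H$ is a quasi-Hopf algebra. For a quasi-Hopf
bimodule $M$, consider the left $H$-module $\ov{M}=M/MH^+$. Denoting the
class of $m$ by $\ov{m}$, we have $\ov{m\cd h}=\va (h)\ov{m}$.

\begin{lemma}\label{main}
For every quasi-Hopf bimodule $M$, the map
\[
\eta _M:M\ra \ov{M}\ot H,\qquad \eta _M(m)=\ov{m_{(0)}}\ot m_{(1)},
\]
is an isomorphism of quasi-Hopf bimodules, the target having the
structure (\ref{vh}).
\end{lemma}
\begin{proof}
{\it Step 1: $\eta _M$ is a morphism.} It is a bimodule map by
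(\ref{qb1}). Multiply (\ref{qb2}) on the left by $\Phi ^{-1}$ and pass to
$\ov{M}$ in the first tensor factor. The $\Phi $ on the right disappears
by (\ref{q4}), and what remains is
$\eta _M(m_{(0)})\ot m_{(1)}=\rho (\eta _M(m))$.

{\it Step 2: $\eta _M$ is injective.} As in \cite{hn}, put
\begin{equation}\label{E}
E(m)=X^1\cd m_{(0)}\cd \beta S(X^2m_{(1)})\alpha X^3.
\end{equation}
Since $h_1\beta S(h_2)=\va (h)\beta $, we have $E(m\cd h)=\va (h)E(m)$,
so $E(m)$ depends only on $\ov{m}$. Applying the map
$n\ot g\ot h\mapsto n\cd \beta S(g)\alpha h$ to both sides of
(\ref{qb2}), we get
\begin{eqnarray*}
E(m_{(0)})\cd m_{(1)}
&=&m_{(0)}\cd X^1\beta S((m_{(1)})_1X^2)\alpha (m_{(1)})_2X^3\\
{\rm (\ref{q5})}&=&m\cd X^1\beta S(X^2)\alpha X^3\\
{\rm (\ref{q6})}&=&m.
\end{eqnarray*}
So $\ov{m}\ot h\mapsto E(m)\cd h$ is a left inverse of $\eta _M$.

{\it Step 3: $\eta _M$ is surjective.} By Step 1, the cokernel $C$ of
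$\eta _M$ is a quasi-Hopf bimodule. For $m\in M$ and $h\in H$, the element
$\ov{m}\ot h-\va (h)\eta _M(m)$ is killed by $id\ot \va $, so it lies in
$\ov{M}\ot H^+=(\ov{M}\ot H)H^+$. Hence $C=CH^+$, that is, $\ov{C}=0$.
By Step 2, applied to $C$, the map $\eta _C:C\ra \ov{C}\ot H=0$ is
injective. Therefore $C=0$.
\end{proof}

Let now $B$ be a right $H$-comodule algebra and $v:H\ra B$ a morphism of
right $H$-comodule algebras, so that $\rho (v(h))=v(h_1)\ot h_2$ and
$\Phi _\rho =v(X^1)\ot X^2\ot X^3$. With the actions
$g\cd b\cd h=v(g)bv(h)$, the multiplicativity of $\rho $ and (\ref{ca})
give (\ref{qb1}) and (\ref{qb2}). So $B$ is a quasi-Hopf bimodule, and by
Lemma \ref{main} we may put
\[
A=\ov{B}=B/Bv(H^+),\qquad 1_A=\ov{1},\qquad \eta =\eta _B,\qquad
\Psi =\eta ^{-1}:A\ot H\ra B.
\]
As $Bv(H^+)$ is a left ideal, $A$ is a left $B$-module by
$b\cd \ov{c}=\ov{bc}$, and its $H$-action is $h\cd a=v(h)\cd a$. We define
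the multiplication of $A$ by
\[
a*a'=\Psi (a\ot 1)\cd a'.
\]
Since $\Psi (a\ot h)=\Psi (a\ot 1)v(h)$, the whole action of $B$ on $A$
is described by
\begin{equation}\label{act}
\Psi (a\ot h)\cd a'=a*(h\cd a').
\end{equation}

Let $B\ot H$ act on $A\ot H$ factor by factor. Since $\rho $ is
multiplicative, $\eta (bc)=\rho (b)\cd \eta (c)$ for all $b,c\in B$.
Therefore
\begin{eqnarray}
\eta (\Psi (a\ot h)\Psi (a'\ot h'))
&=&\rho (\Psi (a\ot h))\cd (a'\ot h')\nonumber \\
\mbox{($\Psi $ is colinear)}
&=&\Psi (x^1\cd a\ot x^2h_1)\cd a'\ot x^3h_2h'\nonumber \\
{\rm (\ref{act})}&=&(x^1\cd a)*(x^2h_1\cd a')\ot x^3h_2h',\label{mult}
\end{eqnarray}
which is the smash product formula (\ref{sm1}).

It remains to see that $A$ is a left $H$-module algebra. We have
$h\cd 1_A=\ov{v(h)}=\va (h)1_A$, hence
$\eta (v(h))=\ov{v(h_1)}\ot h_2=1_A\ot h$, that is,
\begin{equation}\label{unit}
\Psi (1_A\ot h)=v(h).
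\end{equation}
In particular $1_A*a=a$. As $\ov{b}=(id\ot \va )(\eta (b))$ for all
$b\in B$, we also have $a*1_A=\ov{\Psi (a\ot 1)}=a$. Next, the left
$H$-linearity of $\Psi $ and (\ref{mult}) give two equalities in $B$:
\begin{eqnarray*}
v(h)\Psi (a\ot 1)&=&\Psi (h_1\cd a\ot h_2),\\
\Psi (a\ot 1)\Psi (a'\ot 1)&=&\Psi ((x^1\cd a)*(x^2\cd a')\ot x^3).
\end{eqnarray*}
Let the first act on $a'\in A$ and the second on $a''\in A$. By
(\ref{act}), the results are
\begin{eqnarray*}
h\cd (a*a')&=&(h_1\cd a)*(h_2\cd a'),\\
a*(a'*a'')&=&((x^1\cd a)*(x^2\cd a'))*(x^3\cd a'').
\end{eqnarray*}
The former is (\ref{ma1}), and the latter becomes (\ref{ma2}) when
$a\ot a'\ot a''$ is replaced by $\Phi \cd (a\ot a'\ot a'')$.

Thus $A\# H$ is defined, and $\Psi :A\# H\ra B$ is multiplicative by
(\ref{mult}). It is bijective and colinear by Lemma \ref{main}, the
coactions in (\ref{sm2}) and (\ref{vh}) being the same. It preserves the
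unit and the reassociator by (\ref{unit}). This completes the proof of the
following result.

\begin{theorem}[\cite{pvo}]\label{thm}
If $H$ is a quasi-Hopf algebra and $v:H\ra B$ is a morphism of right
$H$-comodule algebras, then $A=B/Bv(H^+)$, with the product $*$, is a
left $H$-module algebra, and $\Psi :A\# H\ra B$ is an isomorphism of
right $H$-comodule algebras such that $\Psi (1_A\# h)=v(h)$ for all
$h\in H$.
\end{theorem}

In \cite{pvo} the module algebra is realized on the subspace
$B^{co(H)}=E(B)$ of $B$. The map $E$ is written there as
$E(b)=v(q^1)b_{(0)}v(\beta S(q^2b_{(1)}))$, with
$q^1\ot q^2=X^1\ot S^{-1}(\alpha X^3)X^2$, which is the same as (\ref{E}).
This explicit form of the theorem follows at once.

\begin{proposition}
The map $\ov{b}\mapsto E(b)$ is a linear bijection from $A$ onto $E(B)$.
If we use it to identify the two spaces, then $1_A=1$ and, for
$a,a'\in E(B)$, $h\in H$, $b\in B$,
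\begin{eqnarray*}
&&a*a'=E(aa'),\qquad h\cd a=E(v(h)a),\\
&&\Psi (a\# h)=av(h),\qquad \Psi ^{-1}(b)=E(b_{(0)})\# b_{(1)}.
\end{eqnarray*}
\end{proposition}
\begin{proof}
The left inverse of $\eta $ found in Step 2 must be $\Psi $, so
$\Psi (\ov{b}\ot h)=E(b)v(h)$. Hence the map in question is
$\iota (a)=\Psi (a\ot 1)$. It is injective, has image $E(B)$ and sends
$1_A$ to $1$, and the formulae for $\Psi $ and $\Psi ^{-1}=\eta $ follow.
Since $\ov{\iota (a')}=a'$, we have $\iota (b\cd a')=E(b\,\iota (a'))$
for $b\in B$ and $a'\in A$. Taking $b=\iota (a)$ and $b=v(h)$ gives the
other two formulae.
\end{proof}

\begin{remark}{\em
Suppose that $B=D\# H$ for a left $H$-module algebra $D$, and that
$v(h)=1_D\# h$. Then $Bv(H^+)=D\ot H^+$, so $id\ot \va $ identifies $A$
with $D$. By (\ref{sm2}) the map $\eta $ becomes the identity, and by
(\ref{sm1}) the action of $B$ becomes $(d\# h)\cd d'=d*(h\cd d')$. So the
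construction returns the module algebra $D$, as was noted in
\cite{pvo}.}
\end{remark}

\begin{remark}{\em
The antipode enters the proof of Theorem \ref{thm} only in Step 2, and
only through the following properties of the map $T(g)=\beta S(g)\alpha $:
\[
h_1T(gh_2)=\va (h)T(g)=T(h_1g)h_2,\qquad X^1T(X^2)X^3=1.
\]
These are the axioms of a preantipode in the sense of \cite{sar}. The
same proof therefore applies to any quasi-bialgebra with a preantipode.
In particular, $S$ need not be bijective.}
\end{remark}

\end{document}
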